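\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\re}{Re}

\title{The order and summability functions of a Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dirichlet series, Lindel\"of function, Ces\`aro summability, exponent pairs}
\subjclass[2020]{30B50, 11M41, 40G05, 11L07}

\begin{document}

\begin{abstract}
\noindent Let $\mu$ be the order function and $\psi$ the summability function of an ordinary Dirichlet series. Bohr described the pairs $(\psi,\mu)$ that occur when $\mu$ has no slopes in $(-1,0)$. Kahane found that such slopes are possible, proved that always
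\[
\mu\big(\sigma+\mu(\sigma)+\tfrac12\big)=0\,,
\]
and left the characterization of order functions open. Assuming the exponent pair conjecture, we determine all pairs $(\psi,\mu)$. In particular, a nonnegative convex function which vanishes for large $\sigma$ is then an order function if and only if it satisfies Kahane's relation. Without any hypothesis we prove that the relation with $1/5$ in place of $1/2$ is sufficient. This determines the graphs of order functions up to homothety.
\end{abstract}

\maketitle

\section{Introduction}
\noindent Let $D=\sum_n a_n n^{-s}$ be a Dirichlet series which converges somewhere, and write $s=\sigma+it$. Denote by $\Omega\ge-\infty$ the infimum of all $\sigma_0$ such that $D$ extends holomorphically to $[\re s>\sigma_0]$ and is bounded there by a constant times a power of $1+|t|$. One of the earliest theorems of H.~Bohr says that $\Omega$ is also the infimum of the abscissas at which $D$ is Ces\`aro summable of some order (see \cite{HaRi15,Bo52}). For $\sigma>\Omega$ the two properties are measured by the \emph{order function}, or Lindel\"of function,
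\[
\mu(\sigma)=\inf\big\{r\ge0 \,\big|\, D(\sigma+it)=O(|t|^r)\text{ as }|t|\to\infty\big\}\,,
\]
and by the \emph{summability function}
\[
\psi(\sigma)=\inf\Big\{r\ge0\,\Big|\,\lim_{x\to\infty}\sum_{n<x}a_nn^{-\sigma}\Big(1-\frac nx\Big)^r\text{ exists}\Big\}\,.
\]
We use the means of M.~Riesz, which are equivalent to the Ces\`aro means of the same order.

Bohr's last paper \cite{Bo52} deals with the question of which pairs $(\psi,\mu)$ arise in this way. The classical theory, as collected there, shows that on $(\Omega,\infty)$
\begin{gather}
\psi\text{ and }\mu\text{ are convex, nonnegative, and zero for large }\sigma\,, \tag{A}\label{A}\\
\psi(\sigma)\le\mu(\sigma)\le\psi(\sigma)+1\,. \tag{B}\label{B}
\end{gather}
Moreover, a series which is summable of order $r$ has partial sums $O(n^r)$, so the abscissa of convergence is at most $\sigma+\psi(\sigma)$. The abscissa of absolute convergence exceeds it by at most $1$. Hence
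\begin{gather}
\psi\big(\sigma+\psi(\sigma)\big)=0\,, \tag{C}\label{C}\\
\mu\big(\sigma+\psi(\sigma)+1\big)=0\,. \tag{D}\label{D}
\end{gather}
For $\kappa\ge0$ we consider the further condition
\begin{equation}
\mu\big(\sigma+\mu(\sigma)+\kappa\big)=0\quad\text{for all }\sigma>\Omega\,. \tag{$\mathrm K_\kappa$}
\end{equation}
Condition $(\mathrm K_0)$ says that $\mu$ has slope at most $-1$ wherever it is positive. Bohr proved that every pair which satisfies the classical conditions and $(\mathrm K_0)$ comes from a Dirichlet series, and he asked whether $(\mathrm K_0)$ is necessary. For $\sum_n(-1)^nn^{-s}$ this condition is the Lindel\"of hypothesis.

Kahane \cite{Ka89} showed that it is not necessary, by means of examples whose slopes come arbitrarily close to $-1/2$. He also proved \cite[Theorem~3.1]{Ka89} that
\begin{equation}\label{kahane}
\text{the order function of every Dirichlet series satisfies }(\mathrm K_{1/2})\,.
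\end{equation}
He left open the characterization of the order functions of ordinary Dirichlet series. A recent account of his examples is given in \cite{Fu26}. Further series with explicit order functions, all within Bohr's range $(\mathrm K_0)$, were constructed by Brevig and Kouroupis \cite{BrKo26}.

The purpose of this note is to show that, if the exponent pair conjecture holds, then \eqref{A}--\eqref{D} and $(\mathrm K_{1/2})$ form a complete list of conditions (Theorem~\ref{main}). This answers the questions of Bohr and Kahane under that conjecture. We have not been able to remove the hypothesis. What we prove unconditionally is that the list becomes sufficient when $(\mathrm K_{1/2})$ is replaced by $(\mathrm K_{1/5})$, together with a refinement in which the constant depends on the slope (Proposition~\ref{slopes}). If $\mu$ has no slopes in $(-1/2,0)$, then the Lindel\"of hypothesis is enough for the full result.

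The scheme of the construction is Bohr's: we add up widely separated blocks made of finite differences of high order. Blocks which are exceptionally large at a height beyond their length go back to \cite{Ka89}. Ours are vertical translates of dyadic pieces of the zeta series. Such translates are used in \cite{BrKo26} for heights below the length of the piece. Here the height is an arbitrary power of the length, and the block has to be controlled at all smaller heights after the differences have been taken.

\subsection{Notation}
A \emph{classical pair} consists of two real functions $\psi,\mu$ on an interval $(\Omega,\infty)$, $-\infty\le\Omega<\infty$, which satisfy \eqref{A}--\eqref{D}. By \eqref{A} both functions are continuous and nonincreasing. The pair is \emph{realizable} if some Dirichlet series has exactly these $\Omega$, $\psi$ and $\mu$.

For a Dirichlet polynomial $P=\sum_na_nn^{-s}$, $\sigma\in\mathbb R$ and $r>0$ we put
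\[
M_{\sigma,r}(P)=\sup_{t\in\mathbb R}\frac{|P(\sigma+it)|}{(1+|t|)^r}\,,\qquad
R_{\sigma,r}(P)=\sup_{x>0}\Big|\sum_{n<x}a_nn^{-\sigma}\Big(1-\frac nx\Big)^r\Big|\,.
\]
The support of $P$ is the set of all $n$ with $a_n\neq0$. The constants implied by $\ll$, $\gg$ and $\asymp$ may depend on fixed parameters such as $\sigma,r,\tau,m,\varepsilon$, but never on $N,X,T,t$ or $x$.

For exponent pairs we refer to \cite[Chapter~3]{GrKo91}. The \emph{exponent pair conjecture} asserts that $(\varepsilon,\frac12+\varepsilon)$ is an exponent pair for every small $\varepsilon>0$.

\section{Main result}

\begin{theorem}\label{main}
Let $\psi$ and $\mu$ be real functions on $(\Omega,\infty)$.
\begin{enumerate}
\item Assume the exponent pair conjecture. Then $(\psi,\mu)$ is realizable if and only if it is a classical pair and satisfies $(\mathrm K_{1/2})$.
\item For functions $\mu$ with $\mu(\sigma+2\mu(\sigma))=0$ for all $\sigma>\Omega$, the same equivalence follows from the Lindel\"of hypothesis.
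\item Unconditionally, every classical pair which satisfies $(\mathrm K_{1/5})$ is realizable.
\end{enumerate}
\end{theorem}

\noindent The necessity of the conditions was recalled in the introduction. So our task in this section is to construct the series.

\subsection{Reduction to polynomials}
Fix a classical pair. We define two countable families of seminorms, in which $\sigma$ and $r$ are rational and $r>0$. The family $\mathcal U$ consists of
\[
M_{\sigma,r}\ \text{ with }\sigma>\Omega,\ r>\mu(\sigma)\,,\qquad
R_{\sigma,r}\ \text{ with }\sigma>\Omega,\ r>\psi(\sigma)\,.
\]
The family $\mathcal L$ consists of
\[
M_{\sigma,r}\ \text{ with }\sigma>\Omega,\ r<\mu(\sigma)\,,\qquad
R_{\sigma,r}\ \text{ with }\sigma>\Omega,\ r<\psi(\sigma)\,,
\]
and of all $R_{\sigma,r}$ with $\sigma<\Omega$.

\begin{proposition}\label{reduction}
Suppose that for every $p\in\mathcal L$ and every finite $\mathcal F\subset\mathcal U$ there is a sequence of Dirichlet polynomials along which
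\begin{itemize}
\item the smallest element of the support tends to $\infty$,
\item $p$ tends to $\infty$,
\item every member of $\mathcal F$ tends to $0$.
\end{itemize}
Then $(\psi,\mu)$ is realizable.
\end{proposition}

\begin{proof}
If $\mathcal L$ is empty, then $\Omega=-\infty$ and $\psi=\mu=0$, and we take $D=1$. Otherwise let $u_1,u_2,\dots$ be an enumeration of $\mathcal U$, and let $p_1,p_2,\dots$ be a sequence in $\mathcal L$ which takes every value infinitely often. By definition each $p_j$ is a supremum of moduli of linear functionals. We choose inductively a polynomial $Q_j$, supported to the right of the previous ones, and one of the functionals $\Lambda_j$ defining $p_j$, such that
\[
u_i(Q_j)\le2^{-j}\ \ (i\le j),\qquad |\Lambda_i(Q_j)|\le2^{-j}\ \ (i<j),\qquad |\Lambda_j(Q_1+\dots+Q_j)|\ge j\,.
\]
The first and the last requirement can be met by hypothesis. So can the second one. Indeed, if $\Lambda_i$ is a Riesz mean, then it vanishes on polynomials supported far enough to the right. Otherwise it is a multiple of a point evaluation on a line with rational abscissa greater than $\Omega$, and so it is dominated by a multiple of a member of $\mathcal U$.

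Let $D=\sum_jQ_j$, and denote its data by $\Omega_D,\psi_D,\mu_D$. If $R_{\sigma,r}\in\mathcal U$, then $\sum_jR_{\sigma,r}(Q_j)<\infty$, and by dominated convergence $D$ is summable of order $r$ at $\sigma$. In particular, $D$ converges absolutely on some half-plane. If $M_{\sigma,r}\in\mathcal U$, then the maximum principle for bounded functions on a half-plane gives
\[
|Q_j(s)|\le2^{r/2}M_{\sigma,r}(Q_j)\,|s-\sigma+1|^r\quad\text{for }\re s\ge\sigma\,.
\]
Hence $\sum_jQ_j(s)$ is a holomorphic extension of $D$ to $[\re s>\Omega]$, and it is $O((1+|t|)^r)$ on $[\re s\ge\sigma]$. This shows that $\Omega_D\le\Omega$, and that $\psi_D\le\psi$ and $\mu_D\le\mu$ at all rational points of $(\Omega,\infty)$.

On the other hand $|\Lambda_j(D)|\ge j-1$, so every $p\in\mathcal L$ is infinite at $D$. This gives the reverse inequalities for $\psi_D$ and $\mu_D$ at rational points, and by continuity we have equality everywhere. It also shows that $D$ is not summable of any order at any rational $\sigma<\Omega$. Therefore $\Omega_D=\Omega$.
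\end{proof}

\subsection{The arithmetic tool}
For $N\in\mathbb N$, $0\le\alpha<1$ and $T,t\in\mathbb R$ let
\[
S_\alpha(T,t)=\sum_{N<n\le2N}n^{iT}(n+\alpha)^{-it}\,.
\]
Let $\tau>1$ and $0\le\kappa\le\frac12$. We call $(\tau,\kappa)$ \emph{attainable} if the following holds for every $q\in\mathbb N$ and $\varepsilon>0$: for all large $N$ there is $T\in[N^\tau,2N^\tau]$ such that
\begin{equation}\label{attainable}
S_{l/q}(T,t)\ll N^{1-\kappa+\varepsilon}\Big(1+\frac{|t|}N\Big)^{\frac{\kappa}{\tau-1}}
\qquad(t\in\mathbb R,\ l=0,\dots,q-1)\,.
\end{equation}
For $|t|\ge N^\tau/2$ this follows from the trivial bound $|S_\alpha|\le N$. A weighted geometric mean with the trivial bound also shows that an attainable pair remains attainable when $\kappa$ is decreased.

\begin{proposition}\label{tool}
Let $\tau>1$. Then $(\tau,\kappa)$ is attainable in each of the following cases:
\begin{itemize}
\item[(a)] $\kappa=1-\lambda-k(\tau-1)\ge0$, where $(k,\lambda)$ is an exponent pair;
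\item[(b)] $\kappa=\frac{\tau-1}{2\lceil\tau\rceil}$;
\item[(c)] $2\le\tau\le3$ and $\kappa=\frac{(\tau-1)(3-\tau)}{2\tau}$;
\item[(d)] $\tau\le2$, $\kappa=\frac12$, and the Lindel\"of hypothesis holds.
\end{itemize}
In particular, $(\tau,\frac15)$ is attainable for every $\tau>1$, and under the exponent pair conjecture so is $(\tau,\frac12)$.
\end{proposition}

We will use the following formula more than once. Given $q$, fix a smooth compactly supported function $W$ on $\mathbb R$ which equals $1$ on $[0,\log3q]$. For each $\sigma\in\mathbb R$ there is a Schwartz function $w_\sigma$ with $W(v)e^{-\sigma v}=\int w_\sigma(y)e^{-iyv}\,dy$. Taking $v=\log(u/N)$ we get
\begin{equation}\label{mellin}
u^{-\sigma}=N^{-\sigma}\int_{\mathbb R}w_\sigma(y)N^{iy}u^{-iy}\,dy\qquad(N\le u\le3qN)\,.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{tool}]
Write $U=N^\tau$. Throughout, $\alpha$ runs over the numbers $l/q$ and $T\in[U,2U]$. We have to prove \eqref{attainable} for $|t|\le U/2$.

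(a) The phase of $S_\alpha(T,t)$ is $T\log u-t\log(u+\alpha)$, where $u\in[N,2N]$. Each of its derivatives equals the corresponding derivative of $(T-t)\log u$ up to a factor $1+O(1/N)$, and $T-t\asymp U$. So for large $N$ the definition of an exponent pair applies, and for every choice of $T$ it gives
\begin{equation}\label{pair}
S_\alpha(T,t)\ll(U/N)^kN^\lambda=N^{\lambda+k(\tau-1)}\,.
\end{equation}

(b) Fix $j\in\mathbb N$. As a function of $T$, the power $S_\alpha(T,t)^j$ has the form $\sum_{n\le(2N)^j}b_nn^{iT}$, where $|b_n|$ is at most the $j$-fold divisor function of $n$. The mean value theorem \cite{MoVa74}
\[
\int_U^{2U}\Big|\sum_{n\le Y}b_nn^{iT}\Big|^2dT\ll(U+Y)\sum_{n\le Y}|b_n|^2
\]
shows that, for all real $t$,
\[
\frac1U\int_U^{2U}|S_\alpha(T,t)|^{2j}\,dT\ll A:=N^{j+\varepsilon}\big(1+N^{j-\tau}\big)\,.
\]
We integrate this against $dt/(N+|t|)$ and sum over $\alpha$. It follows that there is $T\in[U,2U]$ with
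\begin{equation}\label{goodT}
\sum_\alpha\int_{-U}^{U}\frac{|S_\alpha(T,t)|^{2j}}{N+|t|}\,dt\ll A\log N\,.
\end{equation}
By \eqref{mellin} with $\sigma=0$ and H\"older's inequality,
\[
|S_\alpha(T,t)|^{2j}\ll\int_{\mathbb R}|w_0(y)|\,|S_\alpha(T,t+y)|^{2j}\,dy\,.
\]
The range $|y|>U/2$ contributes $O(1)$, by the rapid decay of $w_0$. In the remaining range we use \eqref{goodT} and the bound $|w_0(y)|(N+|t+y|)\ll N+|t|$. For our choice of $T$ and all $|t|\le U/2$ we obtain
\begin{equation}\label{moment}
|S_\alpha(T,t)|^{2j}\ll N^{j+1+2\varepsilon}\big(1+N^{j-\tau}\big)\Big(1+\frac{|t|}N\Big)\,.
\end{equation}
For $j=\lceil\tau\rceil$ this gives \eqref{attainable} with $\kappa=\frac{\tau-1}{2j}$.

(c) From \eqref{moment} with $j=2$, and from \eqref{pair} with the exponent pair $(\frac16,\frac23)$, we have for one and the same $T$
\[
S_\alpha(T,t)\ll N^{\frac34+\varepsilon}\Big(1+\frac{|t|}N\Big)^{\frac14}
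\qquad\text{and}\qquad S_\alpha(T,t)\ll N^{\frac12+\frac\tau6}\,.
\]
Take the geometric mean with weights $\theta=(6-2\tau)/\tau\in[0,1]$ and $1-\theta$. The result is \eqref{attainable}, because
\[
\frac\theta4=\frac\kappa{\tau-1}\qquad\text{and}\qquad
\frac{3\theta}4+(1-\theta)\Big(\frac12+\frac\tau6\Big)=1-\kappa\,.
\]

(d) By Perron's formula (see \cite{GoGrLe20}), the Lindel\"of hypothesis implies
\begin{equation}\label{LH}
\sum_{N<n\le2N}n^{i\xi}\ll N^{\frac12+\varepsilon}\qquad(U/4\le\xi\le2U)\,.
\end{equation}
Take $T=U$, put $K=1+|t|/N\ll U/N$, and write
\[
h(v):=W(v)\Big(1+\frac{\alpha e^{-v}}N\Big)^{-it}=\int_{\mathbb R}g(y)e^{iyv}\,dy\,.
\]
Since $h\ll1$ and $h'\ll K$, Plancherel's theorem gives $\int|g(y)|^2(1+y^2/K^2)\,dy\ll1$. Hence, by the Cauchy--Schwarz inequality,
\[
\int_{\mathbb R}|g|\ll K^{\frac12}\qquad\text{and}\qquad
\int_{|y|>U/4}|g|\ll KU^{-\frac12}\ll K^{\frac12}N^{-\frac12}\,.
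\]
Now
\[
S_\alpha(T,t)=\int_{\mathbb R}g(y)N^{-iy}\sum_{N<n\le2N}n^{i(T-t+y)}\,dy\,.
\]
We use \eqref{LH} for $|y|\le U/4$ and the trivial bound otherwise, and get $S_\alpha(T,t)\ll N^{\frac12+\varepsilon}K^{\frac12}$. This implies \eqref{attainable}, since $\frac{\kappa}{\tau-1}\ge\frac12$.

It remains to check the last assertions. We reach $\kappa\ge\frac15$ by (a) with the pair $(\frac16,\frac23)$ if $\tau\le\frac95$, by (c) if $2\le\tau\le\frac{11}5$, and by (b) in all other cases. Under the exponent pair conjecture, \eqref{pair} gives $S_\alpha(T,t)\ll N^{\frac12+\varepsilon}$ for every $\varepsilon>0$.
\end{proof}

\subsection{The blocks}
Fix $m\in\mathbb N$ and put $q=m+1$. For a function $g$ we write
\[
\Delta g(u)=\sum_{l=0}^m(-1)^l\binom mlg(u+l)\,,
\]
so that $|\Delta g(u)|\le\max_{[u,u+m]}|g^{(m)}|$ whenever $g$ is smooth on $[u,u+m]$. To a sequence $c=(c_n)_{N<n\le2N}$ with $|c_n|\le1$ we associate the Dirichlet polynomial
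\[
P_c(s)=\sum_{N<n\le2N}c_n\sum_{l=0}^m(-1)^l\binom ml(qn+l)^{-s}\,,
\]
which is supported in $(qN,3qN]$.

\begin{lemma}\label{differences}
Let $\sigma\in\mathbb R$ and $0<r\le m-2$. Then, uniformly in $c$,
\begin{gather}
P_c(it)\ll\min\Big\{1,\Big(\frac{1+|t|}N\Big)^m\Big\}\sum_n|c_n|\,,\label{small}\\
M_{\sigma,r}(P_c)\asymp N^{-\sigma}M_{0,r}(P_c)\,,\label{shift}\\
R_{\sigma,r}(P_c)\ll N^{-\sigma-r}\,.\label{riesz}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{small} we estimate $\Delta(u^{-it})$ either trivially or by the $m$-th derivative. By \eqref{mellin},
\[
P_c(s+\sigma)=N^{-\sigma}\int_{\mathbb R}w_\sigma(y)N^{iy}P_c(s+iy)\,dy\,.
\]
Since $1+|t+y|\le(1+|t|)(1+|y|)$, the choice $s=it$ gives the upper bound in \eqref{shift}. The same formula with $-\sigma$ in place of $\sigma$, at $s=\sigma+it$, gives the lower bound.

For \eqref{riesz} we may assume $x>qN$. We have to estimate $\sum_n|\Delta g(qn)|$, where $g(u)=u^{-\sigma}\max\{0,1-u/x\}^r$. Put $\delta_n=x-qn$. The terms with $\delta_n\le0$ vanish. At most two terms have $0<\delta_n\le2q$, and each of them is $\ll N^{-\sigma}x^{-r}\le N^{-\sigma-r}$. If $\delta_n>2q$, then $x-u\asymp\delta_n$ on $[qn,qn+m]$, and Leibniz' rule gives
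\[
\Delta g(qn)\ll\sum_{i=0}^mN^{-\sigma-(m-i)}x^{-r}\delta_n^{\,r-i}
\ll N^{-\sigma}\big(N^{-m}+N^{-r}\delta_n^{-2}\big)\,.
\]
Here we have bounded a geometric progression by its first and last terms, and used $\delta_n\le x$ and $r-m\le-2$. Summation over $n$ gives \eqref{riesz}.
\end{proof}

We need three kinds of blocks. The first produces the slopes of $\psi$, the second the slopes of $\mu$ which are at most $-1$, and the third the slopes of $\mu$ in $(-1,0)$.

\begin{proposition}\label{blocks}
Let $r_1>0$. In each of the following cases there are Dirichlet polynomials $B_X$, defined for all large integers $X$ and supported in $[X,\infty)$, which satisfy the stated estimates for all $\sigma\in\mathbb R$ and $0<r\le r_1$.
\begin{itemize}
\item[(I)] For $0<\tau\le1$:
\[
M_{\sigma,r}(B_X)\ll X^{-\sigma-\tau r}\,,\qquad R_{\sigma,r}(B_X)\asymp X^{-\sigma-\tau r}\,.
\]
\item[(II)] For $0<\tau\le1$:
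\[
M_{\sigma,r}(B_X)\asymp X^{-\sigma-\tau r}\,,\qquad R_{\sigma,r}(B_X)\ll X^{-\sigma-\tau(r+1)}\,.
\]
\item[(III)] For $(\tau,\kappa)$ attainable and $0<\eta<1$:
\begin{gather*}
X^{-\sigma-\tau r}\ll M_{\sigma,r}(B_X)\ll X^{\eta}\big(X^{-\sigma-\tau r}+X^{-\sigma-r-\kappa}\big)\,,\\
R_{\sigma,r}(B_X)\ll X^{-\sigma-r-1}\,.
\end{gather*}
\end{itemize}
\end{proposition}

\begin{proof}
In the first two cases we take $m\ge r_1+2$, $N=\lceil X^\tau\rceil$ and $d=\lceil X^{1-\tau}\rceil$. Multiplication of a polynomial by $d^{-s}$ multiplies both $M_{\sigma,r}$ and $R_{\sigma,r}$ by $d^{-\sigma}$. Note also that \eqref{small} implies $M_{0,r}(P_c)\ll N^{-r}\sum_n|c_n|$.

(I) Let $c_{2N}=1$, let all other $c_n$ be $0$, and put $B_X=d^{-s}P_c$. The upper bounds follow from Lemma~\ref{differences}. For $x=2qN+1$ the Riesz mean of $P_c$ consists of the single term $(2qN)^{-\sigma}x^{-r}$, which gives the lower bound.

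(II) Let $T=qN$. For $N<n\le2N$ and $0\le l\le m$ we have $T\log(1+\frac l{qn})=\frac{lN}n+O(\frac1N)$. Therefore, for large $N$,
\[
\Big|\sum_{l=0}^m(-1)^l\binom ml(qn+l)^{-iT}\Big|=\big|1-e^{-iN/n}\big|^m+O(1/N)\gg1\,.
\]
So we can choose $c_n$ of modulus $1$ with $|P_c(iT)|\gg N$. Then $M_{0,r}(P_c)\asymp N^{1-r}$, and by Lemma~\ref{differences} the polynomial $B_X=N^{-1}d^{-s}P_c$ has the required properties.

(III) Put $\varepsilon=\eta/(1+r_1)$, fix $m\ge r_1+2+1/\varepsilon$, and let $N=X$. Choose $T\in[N^\tau,2N^\tau]$ as in \eqref{attainable}, and define $c_n=n^{iT}$ and $B_X=N^{-1}P_c$. The bound for $R_{\sigma,r}$ is \eqref{riesz}. By \eqref{shift} it suffices to prove the bounds for $M_{\sigma,r}$ when $\sigma=0$. We have
\begin{equation}\label{expansion}
B_X(it)=\frac{q^{-it}}N\sum_{l=0}^m(-1)^l\binom mlS_{l/q}(T,t)\,.
\end{equation}

For the upper bound write $y=1+|t|$. From \eqref{small} and \eqref{attainable} we get
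\[
\frac{|B_X(it)|}{y^r}\ll
\begin{cases}
N^{-r}(y/N)^{m-r}\le N^{-r-1} & \text{if } y\le N^{1-\varepsilon},\\[1mm]
N^{\varepsilon-\kappa}N^{-(1-\varepsilon)r}\le N^{\eta-r-\kappa} & \text{if } N^{1-\varepsilon}\le y\le N,\\[1mm]
N^{\varepsilon-\kappa}(y/N)^{\frac\kappa{\tau-1}}y^{-r} & \text{if } N\le y\le N^\tau,\\[1mm]
N^{-\tau r} & \text{if } y\ge N^\tau.
\end{cases}
\]
The third expression is monotone in $y$, and its values at the two endpoints are $N^{\varepsilon-r-\kappa}$ and $N^{\varepsilon-\tau r}$. This proves the upper bound.

For the lower bound we evaluate \eqref{expansion} at $t=T$. Clearly $S_0(T,T)=N$. If $\alpha=l/q>0$, then the phase of $S_\alpha(T,T)$ is $f(u)=T(\log u-\log(u+\alpha))$. With $j=\lceil\tau\rceil\ge2$ we have, on $[N,2N]$,
\[
|f^{(j)}(u)|=T\,(j-1)!\,\big(u^{-j}-(u+\alpha)^{-j}\big)\asymp N^{-\gamma}\,,
\qquad\gamma=j+1-\tau\in[1,2)\,.
\]
Put $J=2^{j-1}$. Van der Corput's $j$-th derivative test \cite[Theorems~5.9, 5.11 and~5.13]{Ti86} gives
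\[
S_\alpha(T,T)\ll N^{1-\frac\gamma{2J-2}}+N^{1-\frac2J+\frac\gamma{2J-2}}=o(N)\,,
\]
because $\gamma<2\le4-4/J$. Hence $|B_X(iT)|\to1$, and $M_{0,r}(B_X)\gg T^{-r}\gg N^{-\tau r}$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(\psi,\mu)$ be a classical pair which satisfies $(\mathrm K_\kappa)$, where $\kappa=\frac12$ in (1) and (2), and $\kappa=\frac15$ in (3). We verify the hypothesis of Proposition~\ref{reduction}. Fix $p\in\mathcal L$, with parameters $(\sigma_0,r_0)$, and a finite set $\mathcal F\subset\mathcal U$. Let $r_1$ be the largest value of $r$ which occurs in $\mathcal F\cup\{p\}$. The required polynomials will be $Q_X=X^bB_X$, for a suitable $b$ and suitable blocks from Proposition~\ref{blocks}.

\emph{Case 1: $p=R_{\sigma_0,r_0}$.} We claim that there are $0<\tau\le1$ and $b\in\mathbb R$ with
\begin{equation}\label{linepsi}
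\sigma_0+\tau r_0<b\le\sigma+\tau\psi(\sigma)\qquad\text{for all }\sigma>\Omega\,.
\end{equation}
If $\sigma_0<\Omega$, take $b=\Omega$ and $\tau$ small. If $\sigma_0>\Omega$, then $\psi(\sigma_0)>r_0>0$, so by \eqref{A} the right derivative of $\psi$ at $\sigma_0$ is negative. Call it $-1/\tau$, and put $b=\sigma_0+\tau\psi(\sigma_0)$. Then \eqref{linepsi} holds by convexity. Inserting $\sigma=\sigma_0+\psi(\sigma_0)$ and using \eqref{C}, we see that $\tau\le1$.

We use blocks of type (I). By \eqref{linepsi}, $p(Q_X)\to\infty$. Since $\mu\ge\psi$, the parameters of every member of $\mathcal F$ satisfy $r>\psi(\sigma)$. So its value at $Q_X$ is $\ll X^{b-\sigma-\tau r}\to0$.

\emph{Case 2: $p=M_{\sigma_0,r_0}$.} Let $-1/\tau<0$ be the right derivative of $\mu$ at $\sigma_0$, and put $b=\sigma_0+\tau\mu(\sigma_0)$. As before,
\begin{equation}\label{linemu}
\sigma_0+\tau r_0<b\le\sigma+\tau\mu(\sigma)\qquad\text{for all }\sigma>\Omega\,.
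\end{equation}

If $\tau\le1$, we use blocks of type (II). By \eqref{linemu}, $p(Q_X)\to\infty$, and $M_{\sigma,r}(Q_X)\to0$ for $M_{\sigma,r}\in\mathcal F$. For $R_{\sigma,r}\in\mathcal F$ we have $r+1>\psi(\sigma)+1\ge\mu(\sigma)$ by \eqref{B}. Hence $R_{\sigma,r}(Q_X)\ll X^{b-\sigma-\tau(r+1)}\to0$.

Now let $\tau>1$. By \eqref{linemu}, every zero of $\mu$ is at least $b$. In the situation of (2) this gives $\sigma_0+2\mu(\sigma_0)\ge b$, that is, $\tau\le2$. So in all three situations $(\tau,\kappa)$ is attainable, by Proposition~\ref{tool}. The same remark, applied to the zeros provided by $(\mathrm K_\kappa)$ and \eqref{D}, shows that for all $\sigma>\Omega$
\begin{equation}\label{two}
b\le\sigma+\mu(\sigma)+\kappa\qquad\text{and}\qquad b\le\sigma+\psi(\sigma)+1\,.
\end{equation}
By \eqref{linemu} and \eqref{two} there is $0<\eta<1$ such that
\[
b+\eta<\min\{\sigma+\tau r,\ \sigma+r+\kappa\}\qquad\text{for all }M_{\sigma,r}\in\mathcal F\,.
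\]
We use blocks of type (III) with this $\eta$. Then $M_{\sigma,r}(Q_X)\to0$ for $M_{\sigma,r}\in\mathcal F$. For $R_{\sigma,r}\in\mathcal F$ we have $R_{\sigma,r}(Q_X)\ll X^{b-\sigma-r-1}\to0$, by the second inequality in \eqref{two}. Finally, $p(Q_X)\gg X^{b-\sigma_0-\tau r_0}\to\infty$.
\end{proof}

\section{Order functions}
We now turn to Kahane's form of the problem, in which only $\mu$ is prescribed. After that we let the constant $\kappa$ vary with the slope, and give some examples. In this section $\mu$ is a nonnegative convex function on $(\Omega,\infty)$ which vanishes for large $\sigma$, and
\[
c(\mu)=\inf_{\sigma>\Omega}\big(\sigma+\mu(\sigma)\big)\,.
\]

\subsection{Reduction to pairs}

\begin{lemma}\label{companion}
If $\mu$ satisfies $(\mathrm K_{1/2})$, then it is the second member of a classical pair.
\end{lemma}

\begin{proof}
Write $c=c(\mu)$. By $(\mathrm K_{1/2})$, $\mu$ vanishes on $(c+\frac12,\infty)$. If $c=-\infty$, then $\mu=0$ and we take $\psi=0$. Otherwise put
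\[
\psi(\sigma)=\max\{0,\ \mu(\sigma)-1,\ c-\sigma\}\,.
\]
Conditions \eqref{A} and \eqref{B} are clear. We have $\sigma+\psi(\sigma)\ge c$, which gives \eqref{D}. It also gives \eqref{C}, once we know that $\mu\le1$ on $[c,\infty)\cap(\Omega,\infty)$.

Let $c<\sigma'<c+1$, and choose $\sigma_1$ with $\sigma_1+\mu(\sigma_1)<\sigma'$. The convex function $\sigma+\mu(\sigma)$ is at most $c+1$ at $\sigma_1$ and at $c+1$. Since $\sigma_1<\sigma'<c+1$, it follows that $\mu(\sigma')\le c+1-\sigma'<1$. Continuity and monotonicity of $\mu$ cover the remaining points.
\end{proof}

\begin{corollary}\label{order}\text{ }
\begin{enumerate}
\item Under the exponent pair conjecture, $\mu$ is the order function of a Dirichlet series if and only if it satisfies $(\mathrm K_{1/2})$.
\item Unconditionally, $(\mathrm K_{1/5})$ is sufficient.
\item Let $\mu\neq0$. Unconditionally, $\sigma\mapsto h\mu(\sigma/h)$ is an order function for some $h>0$ if and only if $c(\mu)>-\infty$.
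\end{enumerate}
\end{corollary}

\begin{proof}
The first two statements follow from \eqref{kahane}, Theorem~\ref{main} and Lemma~\ref{companion}. For the third, let $\omega$ be the smallest zero of $\mu$. Then $(\mathrm K_\kappa)$ means that $\omega-c(\mu)\le\kappa$, and the homothety multiplies $\omega-c(\mu)$ by $h$. So (3) follows from (2) and \eqref{kahane}.
\end{proof}

In the proof of Theorem~\ref{main}, condition $(\mathrm K_\kappa)$ was needed only for the first inequality in \eqref{two}, and only for one value of $\tau$ at a time. So the same proof gives the following unconditional criterion.

\begin{proposition}\label{slopes}
Let $(\psi,\mu)$ be a classical pair. Suppose that, whenever the right derivative of $\mu$ at a point $\sigma_0$ equals $-1/\tau$ with $\tau>1$, there is $\kappa$ such that $(\tau,\kappa)$ is attainable and
\[
\sigma_0+\tau\mu(\sigma_0)\le c(\mu)+\kappa\,.
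\]
Then $(\psi,\mu)$ is realizable.
\end{proposition}

\subsection{Examples}
In all examples $\Omega=-\infty$, so the series in question define entire functions.

\begin{example}
For $\tau>1$ and $\kappa>0$ let
\[
\mu(\sigma)=\max\Big\{0,\ \frac{\kappa-\sigma}\tau,\ -\sigma\Big\}\,.
\]
By \eqref{kahane} this is not an order function if $\kappa>\frac12$. By Lemma~\ref{companion} and Proposition~\ref{slopes} it is one whenever $(\tau,\kappa)$ is attainable. Thus the extreme value $\kappa=\frac12$ occurs for every $\tau$ under the exponent pair conjecture, and for $\tau\le2$ under the Lindel\"of hypothesis. Unconditionally, Proposition~\ref{tool}(a) with the pair $(\frac12,\frac12)$ and Proposition~\ref{tool}(b) allow
\[
\kappa=\max\Big\{1-\frac\tau2,\ \frac{\tau-1}{2\lceil\tau\rceil}\Big\}\,,
\]
which tends to $\frac12$ both as $\tau\to1$ and as $\tau\to\infty$.
\end{example}

\noindent The next example shows, without any hypothesis, that Bohr's slope condition can fail at every point where $\mu$ is positive, even when $\mu$ is unbounded.

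\begin{example}
There is a Dirichlet series with $\mu(\sigma)=0$ for $\sigma\ge0$ and
\[
\mu(\sigma)=\sqrt{\sigma^2+\tfrac1{25}}-\tfrac15\qquad\text{for }\sigma\le0\,.
\]
Indeed, $\sigma+\mu(\sigma)+\frac15>0$ for all $\sigma$, so Corollary~\ref{order}(2) applies. The derivative of $\mu$ maps $(-\infty,0)$ onto $(-1,0)$.
\end{example}

\noindent In Bohr's range, \eqref{D} is a consequence of \eqref{A}, \eqref{B} and $(\mathrm K_0)$. In Theorem~\ref{main} it cannot be left out.

\begin{example}
The functions
\[
\psi(\sigma)=\max\{0,-\sigma\}\,,\qquad
\mu(\sigma)=\max\Big\{0,\ 1-\sigma,\ \frac35-\frac\sigma2\Big\}
\]
satisfy \eqref{A}, \eqref{B}, \eqref{C} and $(\mathrm K_{1/5})$. By Theorem~\ref{main}(3), applied to the pair $(\psi,\psi)$, the first one is a summability function. By Corollary~\ref{order}(2) the second one is an order function. But they do not belong to the same series, because \eqref{D} at $\sigma=0$ would require $\mu(1)=0$.
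\end{example}

\end{document}
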